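# Small-amplitude antiphase solitons in $\mathcal{PT}$-symmetric ladders of optical waveguides: exact stability threshold and growth rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the antiphase site-centred soliton in a ladder of Kerr waveguides with gain-loss coefficient $\gamma$ and horizontal coupling $\mathfrak C$. We prove that the threshold between stable and unstable small-amplitude solitons is the circle $\mathfrak C^2+\gamma^2=1$. This corrects the numerical value $0.96\,\mathfrak C^2+\gamma^2=1$. Near the circle the critical amplitude is given by $A^2\simeq\frac13(\sqrt{17}+3)(\sqrt{1-\gamma^2}-\mathfrak C)$, and it is set by an odd mode. Outside the circle we derive the exponentially small growth rate together with its prefactor, to which all orders of perturbation theory contribute. The prefactor can vanish only for isolated values of $\sqrt{1-\gamma^2}/\mathfrak C$, and never when this ratio is at most $1/4$. We also prove that a second, monotonic instability reaches down to zero amplitude at $4\mathfrak C^2+\gamma^2=1$.

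## I. Introduction

Two coupled waveguides, one amplifying and the other absorbing at the same rate, can carry light with no net gain or loss. Chains of such $\mathcal{PT}$-symmetric pairs support solitons of arbitrary amplitude, and stability decides which amplitudes can be observed. At low power this is a delicate question, because the growth rates can be smaller than any power of the amplitude.

We consider the ladder introduced in [2]:

$$
\begin{aligned}
i\dot u_n+\mathfrak C\,\Delta u_n+2|u_n|^2u_n+v_n&=i\gamma u_n,\\
i\dot v_n+\mathfrak C\,\Delta v_n+2|v_n|^2v_n+u_n&=-i\gamma v_n .
\end{aligned}\tag{1.1}
$$

Here $\Delta u_n=u_{n+1}-2u_n+u_{n-1}$, $\mathfrak C>0$ and $0\le\gamma<1$. The overdot is the derivative in the propagation distance $z$.

Alexeeva, Barashenkov and Kivshar [1] classified the solitons of (1.1). They showed that the stability of a site-centred soliton of amplitude $A$ depends only on

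$$
h=A/\sqrt{\mathfrak C},\qquad s=2\sqrt{1-\gamma^2}/\mathfrak C .
$$

(Our $s$ is their $|\sigma|$.) They treated the in-phase soliton analytically. Their stability diagram for the antiphase soliton is largely numerical. It is organised around a conjectured critical value of $s$ that separates stable from unstable small-amplitude solitons, which their computations placed at $1.96$.

We will prove that the critical value is $2$, up to isolated exceptions described below. We will also find how it moves with the amplitude and calculate the growth rate.

Section II lists the known small-amplitude results. Section III describes the soliton, and section IV reduces its stability problem to a scalar equation. Section V contains the four theorems, and section VI compares them with earlier work. The technical estimates occupy five appendices.

## II. Small-amplitude limit: summary

Let $\xi=(\sqrt{17}-1)/2$, so that $\xi(\xi+1)=4$. The operator $-d^2/dX^2-4\,\mathrm{sech}^2X$ has two eigenvalues, $-(\xi-j)^2$ with $j=0,1$. Its eigenfunctions are

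$$
\varphi_0=\mathrm{sech}^\xi X,\qquad \varphi_1=\mathrm{sech}^{\xi-1}X\tanh X .
$$

Their squared norms are $N_0=\sqrt\pi\,\Gamma(\xi)/\Gamma(\xi+\frac12)$ and $N_1=N_0/(\sqrt{17}-3)$. Three facts are known.

1. The antiphase soliton is stable if $h^2<s-4$ [1].
2. For fixed $s$ and $h\to0$, the modes $\varphi_0,\varphi_1$ generate stability eigenvalues that are imaginary to all orders in $h$ [1].
3. In the continuum model, exponentially small real parts were derived in [6] from the first-order golden rule.

## III. Discrete solitons

The antiphase soliton is $u_n=-e^{i\arcsin\gamma}v_n$ with $v_n=-AR_n\exp[i(A^2-\sqrt{1-\gamma^2})z]$, where

$$
h^{-2}\Delta R_n-R_n+2R_n^3=0 .
$$

The site-centred profile is the even solution that approaches $\mathrm{sech}(hn)$ as $h\to0$ [8]. We need its Fourier transform far into the exponentially small tail. Write $R_n=\int_{|t|\le\pi/h}r(t)e^{inht}dt$ and put

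$$
\varepsilon(\theta)=2-2\cos\theta,\quad m(t)=\varepsilon(ht)/h^2,\quad \varpi(t)=e^{-\pi|t|/2},\quad \langle t\rangle=1+|t| .
$$

Then $(m+1)r=2r*r*r$, with convolution taken on the circle of length $2\pi/h$. The transform of $2R_n^2$ is $\mathcal V=2r*r$. At $h=0$ these functions become $r_0=\frac12\mathrm{sech}(\pi t/2)$ and $\mathcal V_0=t/\sinh(\pi t/2)$.

The tail is described by the one-sided convolution $(a\star b)(\theta)=\int_0^\theta a(\theta-\theta')b(\theta')d\theta'$. Define $F$ and $U$ by

$$
\varepsilon F=2F\star F\star F,\qquad F=1+O(\theta^2),\qquad U=2F\star F .\tag{3.1}
$$

Both are analytic for $|\theta|<2\pi$. Appendix A proves this, together with the estimates

$$
R_n=\mathrm{sech}(hn)+O(h^2),\qquad |R_n|\lesssim e^{-3h|n|/4},\tag{3.2}
$$

$$
|\mathcal V-\mathcal V_0|\lesssim h^2\langle t\rangle^3\varpi,\qquad h\mathcal V/\varpi=U(h|t|)+O(h^{1/2}).\tag{3.3}
$$

The last relation holds for $h|t|$ bounded away from $\pi$. Throughout, $\lesssim$ denotes an inequality up to a constant independent of $h$.

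## IV. Stability framework

### A. Symplectic eigenvalue problem

The linearisation of (1.1) is block triangular [1]. One diagonal block is the linearisation of the scalar discrete Schrödinger equation about its site-centred soliton. Like [1], we take the stability of this block from the literature [7]. Our instability results do not depend on it.

With $V_n=2h^2R_n^2$, the other block is

$$
(L_+-s)g=-\lambda f,\qquad (L_--s)f=\lambda g,\tag{4.1}
$$

where $L_+=-\Delta+h^2-3V$ and $L_-=-\Delta+h^2-V$. Perturbations grow as $e^{\mathfrak C\lambda z}$. We call the soliton *stable* if (4.1) has no eigenvalue with $\mathrm{Re}\,\lambda>0$.

Put $p=g-if$, $q=g+if$, $\omega=i\lambda$, $H=-\Delta-2V$ and $\bar s=s-h^2$. Then

$$
(H-E_1)p=Vq,\qquad (H-E_2)q=Vp,\qquad E_{1}=\bar s-\omega,\quad E_2=\bar s+\omega .\tag{4.2}
$$

Instability means $\mathrm{Im}\,\omega>0$. The symmetry $(\omega,p,q)\to(-\omega^*,q^*,p^*)$ allows us to assume $\mathrm{Re}\,\omega\ge0$.

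Let $\rho=V^{1/2}$, $K(E)=\rho(H-E)^{-1}\rho$ and $E=2-\mu-\mu^{-1}$. The operator $K$ is defined for $|\mu|<1$ and continues meromorphically to $|\mu|\le e^{h/8}$. Appendix B proves the following for small $h$.

**(R1)** $H$ has exactly two eigenvalues $-h^2\kappa_j^2$, with $\kappa_j\to\xi-j$. The unit eigenvectors satisfy $\psi_j=(h/N_j)^{1/2}\varphi_j(hn)+o(1)$ in $\ell^2$.

**(R2)** Fix $d>0$. Outside the discs $|E+h^2\kappa_j^2|<dh^2$ one has $\|K(E)\|\lesssim h/(h+|1-\mu^2|)$.

**(R3)** If $E_1=O(h^2)$ lies outside these discs and $E_2=4+O(h^2)$, then $\|K(E_2)K(E_1)\|\to0$ uniformly.

### B. Reduction to a scalar equation

Fix $\delta>0$, and assume $s\ge\delta$ and $|s-4|\ge\delta$. For an unstable eigenvalue, $\mathbf x=\rho p$ and $\mathbf y=\rho q$ satisfy $\mathbf x=K(E_1)\mathbf y$ and $\mathbf y=K(E_2)\mathbf x$. Hence $\|K(E_2)K(E_1)\|\ge1$.

Suppose that $E_1$ is outside the discs. By (R2), both $E_1$ and $E_2$ must then be within $O(h^2)$ of the band edges $0$ and $4$. Since $\mathrm{Re}\,E_2\ge\bar s$, the point $E_2$ is near $4$. Then $E_1$ cannot be near $4$, because $E_1+E_2=2\bar s$, and it cannot be near $0$, by (R3).

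Every unstable eigenvalue therefore has the form

$$
\omega=\bar s+h^2(\kappa_j^2+\zeta),\qquad |\zeta|<d,
$$

where $d$ is as small as we please. Correspondingly,

$$
E_2=E^{(j)}+h^2\zeta,\qquad E^{(j)}=2s-(2-\kappa_j^2)h^2 .\tag{4.3}
$$

Write $K(E_1)=\chi\langle\chi,\cdot\rangle/\zeta+K^\perp$ with $\chi=\rho\psi_j/h$. Apply Cauchy's formula in $E_1$ on the circle $|\zeta|=2d$, holding $E_2$ fixed. It shows that $K^\perp$ is bounded and that $\|K(E_2)\chi\|$ and $\|K(E_2)K^\perp\|$ tend to zero. So the system

$$
\mathbf x=h\chi+K^\perp\mathbf y,\qquad \mathbf y=K(E_2)\mathbf x\tag{4.4}
$$

has a unique solution, of norm $O(h)$. The eigenvalue problem becomes

$$
\zeta=\Sigma(\zeta),\qquad \Sigma(\zeta):=h^{-1}\langle\chi,\mathbf y\rangle=o(1).\tag{4.5}
$$

Suppose that $|E^{(j)}-4|\ge\eta h^2$ for a fixed $\eta>0$. For small enough $d=d(\eta)$, the function $\Sigma$ continues analytically from the upper half of the disc $|\zeta|\le d$ to the whole disc. By Rouché's theorem, (4.5) has exactly one root $\zeta_j=o(1)$ there, and this root is analytic in $s$. It is an unstable eigenvalue precisely when $\mathrm{Im}\,\zeta_j>0$.

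## V. Antiphase soliton

### A. Stability domain

If $E^{(j)}\ge4+\eta h^2$, then $\Sigma$ is real on the real axis, so its unique fixed point $\zeta_j$ is real. Since $E^{(1)}<E^{(0)}$, the odd mode is the first to reach the band. By (4.3) it does so at $s=2+c_*h^2+o(h^2)$, where

$$
c_*=1-\tfrac12(\xi-1)^2=\tfrac34(\sqrt{17}-3)\approx0.842 .
$$

We have proved the following.

**Theorem 1.** *For any $\delta,\eta>0$ there is $h_0>0$ such that the soliton is stable whenever $h<h_0$, $s\ge2+(c_*+\eta)h^2$ and $|s-4|\ge\delta$.*

### B. Growth rate and the Stokes function

Now let $E^{(j)}\le4-\eta h^2$. For real $\zeta$, write $E_2=\varepsilon(k')$ with $0<k'<\pi$. Put $W=\rho(\mathbf x+2\mathbf y)$ and $\mathcal A(\zeta)=\sum_nW_ne^{-ink'}$.

The operator $K^\perp$ is self-adjoint, and $\mathbf y=\rho(-\Delta-E_2-i0)^{-1}W$. The imaginary part of this free Green's function is $\cos k'(n-l)/(2\sin k')$. Since $W$ has a definite parity,

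$$
h^2\,\mathrm{Im}\,\Sigma=\mathrm{Im}\langle\mathbf x,\mathbf y\rangle=\mathrm{Im}\langle\mathbf x+2\mathbf y,\mathbf y\rangle=\frac{|\mathcal A|^2}{2\sin k'} .
$$

Cauchy's estimate gives $\Sigma'=o(1)$. Taking the imaginary part of (4.5), we obtain

$$
\mathrm{Re}\,\lambda_j=h^2\,\mathrm{Im}\,\zeta_j=(1+o(1))\frac{|\mathcal A(\mathrm{Re}\,\zeta_j)|^2}{2\sin k'}\ \ge0 .\tag{5.1}
$$

The radiation amplitude $\mathcal A$ is exponentially small, so it cannot be read off from any finite order of the expansion in $h$. For $0<s<2$ define $k\in(0,\pi)$ by $\cos k=1-s$. On $0<\theta<k$ consider the Volterra system

$$
\varepsilon a=U\star(2a+b),\qquad w:=[\varepsilon-\varepsilon(k)]\,b=U\star(a+2b).\tag{5.2}
$$

We require $w$ to be bounded, with $a-\theta^{\xi-1}/\Gamma(\xi)$ and $w$ both $O(\theta^{\xi-3/4})$ at the origin. The *Stokes function* is

$$
S(k)=w(k).
$$

Appendix C shows that $S$ is well defined and analytic on $(0,\pi)$, and positive on $(0,\pi/3]$. Appendices D and E prove that

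$$
|\mathcal A(\mathrm{Re}\,\zeta_j)|=2\pi N_j^{-1/2}\big(|S(k)|+o(1)\big)h^{1/2-\xi}e^{-\pi k/2h}.\tag{5.3}
$$

Substituting (5.3) in (5.1) gives the growth rate.

**Theorem 2.** *Let $\delta\le s\le2-\delta$ and let $h$ be small. Problem (4.1) has at most two quadruplets of eigenvalues off the imaginary axis, an even one ($j=0$) and an odd one ($j=1$). Their real parts satisfy, uniformly in $s$ as $h\to0$,*

$$
\mathrm{Re}\,\lambda_j=\frac{2\pi^2}{N_j\sin k}\,\big(S(k)^2+o(1)\big)\,h^{2-\sqrt{17}}\,e^{-\pi k/h}.\tag{5.4}
$$

*In particular, if $S(k)\neq0$, all solitons of sufficiently small amplitude are unstable, and $\mathrm{Re}\,\lambda_1/\mathrm{Re}\,\lambda_0\to\sqrt{17}-3$. The values of $s$ with $S(k)=0$, if any, lie in $(\frac12,2)$ and can accumulate only at $2$.*

### C. Instability up to the stability boundary

Fix a small $h$ and take $\delta<\frac12$. On the whole compact interval $\delta\le s\le2+(c_*-\eta)h^2$, the function $\mathrm{Im}\,\zeta_1(s)$ is real analytic. It is nonnegative by (5.1), and positive for $s\le\frac12$ by Theorem 2. Hence it has finitely many zeros.

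**Theorem 3.** *For any $\delta,\eta>0$ and each sufficiently small $h$, the soliton is unstable for all but at most finitely many $s$ in the interval $\delta\le s\le2+(c_*-\eta)h^2$. There are no exceptions with $s\le\frac12$.*

### D. Real eigenvalues near $s=4$

The condition $|s-4|\ge\delta$ in Theorem 1 cannot be dropped. To show this, we first derive a criterion valid for every $h$.

Let $0<\bar s<4$, and write $\bar s=\varepsilon(k)$ in this subsection. Let $\phi^\pm_n\sim e^{ikn}$ as $n\to+\infty$ solve $(L_\pm-s)\phi^\pm=0$. Put $J_\pm=\phi^\pm_1-\phi^\pm_{-1}$.

For $\lambda>0$ we have $E_1=E_2^*$. Let $\mu$, with $|\mu|<1$, correspond to $E_2$. The usual Volterra equation gives a solution of (4.2) with $\mu^{-n}(p_n,q_n)\to(0,1)$ as $n\to+\infty$, and this solution is continuous in $\lambda$ down to $\lambda=0$. Together with $(q^*,p^*)$ it spans the solutions that decay at $+\infty$. An even eigenvector therefore exists exactly when

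$$
\mathcal D(\lambda):=|q_1-q_{-1}|^2-|p_1-p_{-1}|^2=0 .
$$

As $\lambda\to\infty$, $\mu^{-n}(p_n,q_n)\to(0,1)$ uniformly in $n$, so $\mathcal D>0$. At $\lambda=0$ we have $q\pm p=\phi^\pm$, so $\mathcal D(0)=\mathrm{Re}(J_+J_-^*)$. Thus **$\mathrm{Re}(J_+J_-^*)<0$ implies a positive eigenvalue.**

Now put $s=4-(\tau^2-1)h^2$ with $\tau>0$, and let $h\to0$. As in Appendix B, $(-1)^n\phi_n^\pm$ converge to the Jost solutions, at wavenumber $\tau$, of the barriers $6\,\mathrm{sech}^2X$ and $2\,\mathrm{sech}^2X$. The ratios $J_\pm/h$ converge to $-2$ times their derivatives at the origin. By (B3), $\arg(J_-J_+^*)$ tends to

$$
\Theta(\tau)=\vartheta(\tau+l_+)-\vartheta(\tau+l_-)+\vartheta(\tau-l_+)-\vartheta(\tau-l_-),
$$

where $\vartheta(y)=\arg\Gamma(\frac14+\frac{iy}2)$, $l_+=\sqrt{23}/2$ and $l_-=\sqrt7/2$.

Take $\tau_*=(l_++l_-)/2$ and $l=(l_+-l_-)/2$. With $\psi=\Gamma'/\Gamma$,

$$
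\Theta(\tau_*)=2\arctan2l-\int_0^l\mathrm{Re}\,\psi\big(\tfrac54+\tfrac{iy}2\big)dy+\frac12\int_{\tau_*+l_-}^{\tau_*+l_+}\mathrm{Re}\,\psi\big(\tfrac14+\tfrac{iy}2\big)dy .
$$

Here $1<2l<1.08$. The first integrand lies in $(-\frac14,0)$, by the partial-fraction series for $\psi$. The second lies in $(0,1)$, by Binet's formula applied to $\psi(\frac54+\frac{iy}2)$ and the recurrence for $\psi$. Hence $\pi/2<\Theta(\tau_*)<\pi$.

**Theorem 4.** *Let $\tau$ range over a compact subset of $(0,\infty)$ on which $\cos\Theta<0$. For small $h$ and $s=4-(\tau^2-1)h^2$, problem (4.1) has a positive eigenvalue with an even eigenvector. The admissible $\tau$ include an interval around $\tau_*=(\sqrt{23}+\sqrt7)/4$, which corresponds to $h\approx0.64\sqrt{4-s}$.*

## VI. Concluding remarks

### A. Conclusions

1. In a chain with $\mathfrak C^2+\gamma^2<1$ and $4\mathfrak C^2+\gamma^2\ne1$, all antiphase site-centred solitons of sufficiently small amplitude are stable.

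2. In a chain with $\mathfrak C^2+\gamma^2>1$ they are unstable, with growth rate $\mathfrak C\,\mathrm{Re}\,\lambda_1$ given by (5.4), unless $s$ belongs to a discrete set. There are no exceptions if $\mathfrak C\ge4\sqrt{1-\gamma^2}$.

3. Near the circle, the boundary between the two regimes is $A^2\simeq\frac13(\sqrt{17}+3)(\sqrt{1-\gamma^2}-\mathfrak C)$.

4. A band of monotonic instability issues from zero amplitude at $4\mathfrak C^2+\gamma^2=1$.

These statements concern spectral stability, and the bounds on $h$ are not explicit. They do not decide the two individual values $s=2$ and $s=4$. We also do not know whether $S$ has zeros in $(\pi/3,\pi)$. Heuristically it should: for $k=\pi$, system (5.2) behaves near $\theta=\pi$ like $w''+4w/(\pi-\theta)^2=0$, whose solutions oscillate.

### B. Comparison with earlier work

The reduction to (4.1) is due to [1], and the two modes were identified in [1,5]. The authors of [1] noted that their value $1.96$ is close to $2$, and attributed the instability to resonance with the continuous spectrum. Theorems 1–3 confirm that mechanism but alter the diagram in two ways:

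- Small solitons with $1.96\le s<2$, classified there as stable, are unstable apart from the possible exceptions above.
- For $s$ just above $2$, the stability boundary is set by the odd mode.

Theorem 4 gives an analytical account, near $s=4$, of the real eigenvalues found numerically in [1]. Its criterion is an analogue of the Jones–Grillakis criterion [12] for the case when $\lambda=0$ lies in the continuous spectrum. References [3,4] analyse the opposite, anticontinuum, limit.

It is known that an embedded mode of negative energy becomes unstable when its golden-rule coefficient is nonzero [11]. The difficulty here is that the coefficient is exponentially small. In the continuum model, Ref. [6] replaces the eigenvector by its leading term. On the lattice that approximation does not give the prefactor. Appendix C shows that, as $k\to0$,

$$
S(k)\sim\frac{2\,\Pi\,k^{\xi+1}}{\Gamma(\xi+2)},\qquad \Pi=\frac{2^{\xi+1}\Gamma(\xi+\frac32)}{\sqrt\pi\,(\xi+2)(\xi+3)\Gamma(\xi)}\approx0.49,\tag{6.1}
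$$

whereas the leading term alone gives $\Pi=1$. It would overestimate the growth rate about fourfold.

The idea of computing exponentially small tails from a Volterra equation in the wavenumber domain comes from Akylas and Yang [9]; see [10] for a related lattice calculation. Recent exponential asymptotics for discrete Schrödinger solitons [13] concern the translation eigenvalue of the scalar equation, which is a different eigenvalue from those studied here.

## Appendix A: Fourier tail of the soliton

**The function $F$.** In the norm $\sup|F-1|/|\theta|^2$ on a small disc, the linearisation of the map $F\mapsto2F\star F\star F/\varepsilon$ has norm close to $\frac12$. So (3.1) has a unique local solution, and it is analytic. At most one of the three arguments in the convolution can exceed $|\theta|/2$. Doubling the radius therefore requires only the solution of a linear Volterra equation along rays. This continues $F$ analytically to $|\theta|<2\pi$.

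**A convolution estimate.** For $\nu>0$ and $1\le B\le1/h$, let $\Psi_\nu=\langle t\rangle^\nu e^{Bh|t|}\varpi$. Let $P$ be supported in $|t|\le4\pi/h$, with

$$
|P|\le(|t|+C+Ch^2\langle t\rangle^3)\varpi .
$$

Consider $\int|P(t-t')|\Psi_\nu(t')dt'$ over the line, for $t>0$. On $0<t'<t$ the factors $\varpi$ multiply to $\varpi(t)$. Elsewhere they leave an extra factor $e^{-\pi\,\mathrm{dist}(t',[0,t])}$. Hence

$$
\frac{|P|*\Psi_\nu}{\Psi_\nu}\le\min\Big\{\frac{\langle t\rangle^2}{(\nu+1)(\nu+2)}+Ch^2\langle t\rangle^4,\ \frac{C}{(Bh)^2}\Big\}+C\langle t\rangle,\tag{A1}
$$

with $C$ independent of $B$.

Convolution on the circle adds the values at $t\pm2\pi/h,\dots$. These are exponentially small relative to $\Psi_\nu(t)$ if $h|t|\le\pi/2$. Otherwise they are at most $C(Bh)^{-2}\Psi_\nu(t)$, while $m\ge2h^{-2}$.

Use the first bound in (A1) for small $h|t|$ and the second for the remaining $t$. For any $\epsilon>0$, once $B$ and $T$ are large and $h$ is small, a function $|\phi|\le\Psi_\nu$ on the circle satisfies

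$$
|P*\phi|\le\Big[\frac1{(\nu+1)(\nu+2)}+\epsilon\Big]m\Psi_\nu\qquad(T\le|t|\le\pi/h).\tag{A2}
$$

**An approximate solution.** Let $\tilde F$ be a smooth even function that equals $F$ for $|\theta|\le3\pi/2$ and vanishes for $|\theta|\ge7\pi/4$. On the line put $r_a=r_0(t)\tilde F(ht)$.

On the plane $t_1+t_2+t_3=t>0$, the density $\prod r_0(t_i)/\varpi(t)$ differs from the indicator of the triangle $\{t_i>0\}$ by a function that decays exponentially away from its perimeter. Also $\prod\tilde F(ht_i)-1=O(h^2\sum t_i^2)$. Therefore, with $\theta=ht$,

$$
\frac{2r_a*r_a*r_a}{\varpi}=(t^2+1)\frac{r_0}{\varpi}+\frac{2\tilde F\star\tilde F\star\tilde F-\theta^2}{h^2}+O(h^2\langle t\rangle^3).
$$

For $\theta\le3\pi/2$ the middle term is $mF-t^2$. Since $r_0/\varpi=1+O(e^{-\pi t})$, the residual $\varrho=2r_a*r_a*r_a-(m+1)r_a$ is $O(h^2\langle t\rangle^3\varpi)$ there. For larger $\theta$ it is $O(\langle t\rangle^2\varpi)$.

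Now periodise $r_a$ and $\varrho$. Periodisation respects convolution and multiplication by $m$, and it gives $|\varrho|\lesssim h^2\langle t\rangle^3\varpi$ on the whole circle.

**The correction.** The difference $r_1=r-r_a$ satisfies

$$
(m+1)r_1=6r_a*r_a*r_1+6r_a*r_1*r_1+2r_1*r_1*r_1+\varrho .\tag{A3}
$$

On even functions in $L^1\cap L^\infty$, the operator $1-6(m+1)^{-1}r_a*r_a*$ converges in norm to its continuum counterpart. The latter is invertible, because the kernel of $-d^2/dX^2+1-6\,\mathrm{sech}^2X$ is spanned by an odd function.

The implicit function theorem gives a locally unique solution with $\|r_1\|_{L^1\cap L^\infty}\lesssim h^2$. This is the first part of (3.2). The second part follows from the maximum principle in the region where $2R_n^2\le\frac18$.

Next, hold $r_1$ fixed on $|t|\le T$ and regard (A3) as a fixed-point equation on $|t|>T$. For large $T$ it is a contraction on the unit ball of $L^1$.

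For large $D$ and small $h$ it also preserves the closed set $|r_1|\le Dh^2\Psi_{3/2}$. Indeed, by (A2) the linear term multiplies this bound by at most $\frac{24}{35}+6\epsilon<1$. The residual contributes $Ch^2\Psi_{3/2}$. The nonlinear terms contribute $O(h^4\langle t\rangle^3\varpi+h^6\langle t\rangle^{9/2}\varpi)=O(h^{5/2}\Psi_{3/2})$.

Hence $|r_1|\lesssim h^2\langle t\rangle^{3/2}\varpi$. On the line, $2r_a*r_a$ equals both $\mathcal V_0+O(h^2\langle t\rangle^3\varpi)$ and $[U(h|t|)/h+O(1)]\varpi$ for $h|t|\le\pi$. Substitution in $\mathcal V=2r*r$ gives (3.3).

## Appendix B: The resolvent near the band edges

The Jost solution $\mu^nY_n$ of $(H-E)\phi=0$ satisfies

$$
Y_n=1-2\sum_{l>n}\frac{1-\mu^{2(l-n)}}{\mu^{-1}-\mu}V_lY_l .\tag{B1}
$$

For $|\mu|\le e^{h/8}$ the fraction is $O((l-n)e^{h(l-n)/4})$. By (3.2), iteration gives $|Y_n|\lesssim(1+h|n|)e^{h|n|/4}$.

The Green's function is $\mu^{n-l}Y_nY_{-l}/\mathcal W$ for $n\ge l$, where

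$$
\mathcal W=\mu^{-1}-\mu-2\sum_nV_nY_n=\mu^{-1}-\mu+O(h).
$$

So the Hilbert–Schmidt norm of $K(E)$ is $O(h/|\mathcal W|)$. This proves (R2) when $|1-\mu^2|/h$ is large.

Otherwise $\mu=\pm e^{-h\kappa}$, with $\kappa$ bounded and $\mathrm{Re}\,\kappa\ge-\frac18$. Then (B1) is a Riemann sum for the integral equation of the solution $\phi\sim e^{-\kappa X}$ of

$$
-\phi''-\ell(\ell+1)\,\mathrm{sech}^2X\,\phi=-\kappa^2\phi,\qquad \ell(\ell+1)=\pm4,
$$

and it converges uniformly in $\kappa$. The standard hypergeometric solution of this equation [14] gives

$$
\pm\frac{\mathcal W}{h}\to-2\phi(0)\phi'(0)=\frac{2\Gamma(1+\kappa)^2}{\Gamma(\kappa-\ell)\Gamma(\kappa+\ell+1)},\tag{B2}
$$

$$
\phi'(0)=-\frac{2^{1-\kappa}\sqrt\pi\,\Gamma(1+\kappa)}{\Gamma(\frac{\kappa-\ell}2)\Gamma(\frac{\kappa+\ell+1}2)}.\tag{B3}
$$

For the upper sign, the only zeros of (B2) with $\mathrm{Re}\,\kappa\ge-\frac18$ are the simple zeros $\xi$ and $\xi-1$. For the lower sign $\mathrm{Re}\,\ell=-\frac12$, and there are none. Hurwitz's theorem gives (R1) and completes (R2).

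For (R3), identify sequences with step functions of $X=hn$, and let $\mathcal S$ be multiplication by $(-1)^n$. Along any sequence on which the two values of $\kappa$ converge, $K(E_1)$ and $\mathcal SK(E_2)\mathcal S$ converge in norm to compact operators. Since $\mathcal S\to0$ weakly, $\|K(E_2)K(E_1)\|\to0$.

## Appendix C: Properties of the Stokes function

**Existence and analyticity.** Put $\theta=kx$, $\hat a=k^{1-\xi}a$ and $\hat w=k^{-1-\xi}w$. The coefficients $\varepsilon(kx)/k^2$, $U(kx)/k$ and $[\varepsilon(kx)-\varepsilon(k)]/k^2$ are analytic for $|k|<\pi$. The kernel

$$
\frac{kU(k(x-x'))}{\varepsilon(kx')-\varepsilon(k)}
$$

is bounded for $0\le x'\le x\le1$, because the zero of $U$ cancels the pole.

Measure $\hat a-x^{\xi-1}/\Gamma(\xi)$ and $\hat w$ in the supremum norm with weight $x^{-\nu}e^{-Bx}$, where $\nu=\xi-\frac34$. As $B\to\infty$, the norm of $2\varepsilon^{-1}U\star$ tends to $4/[(\nu+1)(\nu+2)]<0.8$. The operators in the equation for $\hat w$ have norm $O(1/B)$, and the remaining operator is bounded.

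So (5.2) is a contraction once the two norms are suitably weighted. Its solution is unique, and $S(k)/k^{\xi+1}$ is analytic for $|k|<\pi$.

**The limit $k\to0$.** At $k=0$ the scaled system has $\varepsilon=x^2$ and $U=2x$. Expand $\hat b=\hat w/(x^2-1)=\sum_{i\ge1}b_ix^{\xi+2i-1}$. Then $b_1=-2/\Gamma(\xi+2)$ and

$$
\frac{b_{i+1}}{b_i}=\frac{(n_i-2)(n_i-6)}{n_i(n_i-4)},\qquad n_i=(\xi+2i)(\xi+2i+1).
$$

Abel's theorem gives $\hat w(1)=-\lim b_i$. Expressing the product through Gamma functions yields (6.1).

**Positivity for $k\le\pi/3$.** Here $\theta^2\le1.1$, and $\theta^2/\varepsilon\le(1-\theta^2/12)^{-1}\le e^{\theta^2/11}$.

The Picard iterates for $F$, started from $1$, increase. They have nonnegative Taylor coefficients, because $\theta^2/\varepsilon$ does. They also stay below $e^{\theta^2/5}$. To see this, note that $\sum x_i^2\le1$ on the simplex $\sum x_i=1$, with mean value $\frac12$. By convexity, the image of $e^{\theta^2/5}$ is at most

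$$
\tfrac12e^{\theta^2/11}\big(1+e^{\theta^2/5}\big)\le e^{\theta^2/5}.
$$

Thus $0\le U\le2\theta e^{\theta^2/5}$.

Let $a_0\sim\theta^{\xi-1}/\Gamma(\xi)$ solve $\varepsilon a_0=2U\star a_0$, and put $Q=U\star a_0$. By the same iteration, $Q/\theta^{\xi+1}$ has nonnegative Taylor coefficients. So $Q(x\theta)\le x^{5/2}Q(\theta)$ for $0\le x\le1$.

With $I=-U\star b$ and $G=U\star(a_0-a)$, system (5.2) reads

$$
w=Q-2I-G,\qquad G=U\star\frac{2G+I}{\varepsilon}.
$$

Near the origin $w>0$. On any interval $[0,\theta_1]$ where $w\ge0$, we have $I\ge0$ and $G\ge0$, and hence $w\le Q$.

Since $\varepsilon(k)-\varepsilon(\theta')\ge(k^2-\theta'^2)\sin k/k$,

$$
I(\theta)\le\frac{\theta^2}{k^2}Q(\theta)\,\frac{2k}{\sin k}\int_0^1\frac{x^{5/2}e^{k^2(1-x)^2/5}}{1+x}dx .
$$

Put $y=1-x$. The integrand is at most $x^{5/2}(1+y^2/4)/(2-y)\le\frac12x^{5/2}(1+y/2+y^2)$, whose integral is $118/693$. As $k/\sin k\le1.21$, we get $I\le Z:=0.413(\theta/k)^2Q$.

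Next, $Z(x\theta)\le x^{9/2}Z(\theta)$, so

$$
U\star(Z/\varepsilon)\le2e^{k^2/5}Z\int_0^1(1-x)x^{5/2}dx\le\tfrac{10}{63}Z .
$$

The ratio $G/Z$ is bounded near the origin, and the equation for $G$ now gives $G\le\frac{10}{43}Z$. Therefore

$$
w\ge\big[1-0.413\big(2+\tfrac{10}{43}\big)\big]Q>0.07\,Q .
$$

By continuity this holds up to $\theta=k$, and so $S(k)>0$.

## Appendix D: A band-limited eigenvector

Let $\delta\le s\le2-\delta$. We solve (4.2) with both components restricted to the Fourier band $\mathcal J=\{|t|\le k/h-1\}$, which stops just short of the resonance. With $\omega=\bar s+h^2\tilde\kappa^2$ and $E_2=\varepsilon(\tilde k)$, we have $\tilde k=k+O(h^2)$. The equations on $\mathcal J$ are

$$
(m+\tilde\kappa^2)\alpha=\mathcal V*(2\alpha+\beta),\qquad (m-E_2/h^2)\beta=\mathcal V*(\alpha+2\beta).\tag{D1}
$$

**Existence.** On $\mathcal J$ we have $|m-E_2/h^2|\gtrsim h^{-2}\mathsf d(t)$, where $\mathsf d=k-h|t|\ge h$. So $\beta=O(h)\alpha$ in $L^2$.

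Eliminating $\beta$ leaves a self-adjoint operator that depends continuously on $\tilde\kappa^2$. Its norm-resolvent distance from $t^2-2\mathcal V_0*$ is $O(h)$. The intermediate value theorem yields a solution of the parity of $\varphi_j$, with

$$
\tilde\kappa^2=(\xi-j)^2+O(h),\qquad \|\alpha-\alpha_0\|_2=O(h).
$$

Here $\alpha_0$ is the transform of $\varphi_j$. By (D1), $\alpha-\alpha_0=O(h)$ also pointwise on bounded intervals.

The transform of $\mathrm{sech}^cX$ is $2^{c-2}|\Gamma(\frac{c+it}2)|^2/[\pi\Gamma(c)]$, and $\varphi_1=-(\mathrm{sech}^{\xi-1}X)'/(\xi-1)$. We suppress a common factor $-i$ when $j=1$. For both modes,

$$
\alpha_0\sim t^{\xi-1}\varpi/\Gamma(\xi)\qquad(t\to+\infty).
$$

**Weighted bounds.** With $\nu=\xi-\frac34$, define the finite numbers

$$
M_\alpha=\sup_{\mathcal J}|\alpha-\alpha_0|/\Psi_\nu,\qquad M_\beta=\sup_{\mathcal J}\mathsf d\,|\beta|/\Psi_\nu .
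$$

For $0<t'<t$ we have $\mathsf d(t')\ge h\langle t-t'\rangle$. This cancels the linear growth of $\mathcal V(t-t')/\varpi(t-t')$. The splitting used for (A1) then gives

$$
|\mathcal V*\beta|\le CM_\beta\big[\min\{\langle t\rangle^2,B^{-1}h^{-2}\}+\langle t\rangle\big]\Psi_\nu .
$$

Aliased terms are exponentially small here, because $k<\pi$.

Also $|\mathcal V*\alpha_0|\lesssim h^{-7/4}\Psi_\nu$. With (A1), the second equation in (D1) yields

$$
M_\beta\le Ch^{1/4}+C(B^{-1}+h)(M_\alpha+M_\beta).
$$

By (3.3), the restriction of $\alpha_0$ to $\mathcal J$ satisfies the first equation, with $\beta=0$, up to an error

$$
O\big((h+h^2\langle t\rangle^4)\langle t\rangle^{\xi-1}\varpi\big)=O\big(h^{1/4}\langle t\rangle^2\Psi_\nu\big).
$$

Apply (A2) with $P=\mathcal V/2$, recalling that $4/[(\nu+1)(\nu+2)]<0.8$. This gives

$$
M_\alpha\le\max\{C_Th,\ 0.9M_\alpha+CM_\beta+Ch^{1/4}\}.
$$

The constants $C$ do not depend on $B$. Fixing $B$ large, we conclude that $M_\alpha+M_\beta\lesssim h^{1/4}$.

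**The limit.** For $\theta=ht>0$ put

$$
(a_h,b_h)=h^{\xi-1}(\alpha,\beta)/\varpi,\qquad w_h=h^{\xi+1}\,\mathcal V*(\alpha+2\beta)/\varpi .
$$

The bounds just proved say that

$$
\big|a_h-h^{\xi-1}\alpha_0/\varpi\big|+(k-\theta)|b_h|\lesssim(\theta+h)^{\xi-3/4}.
$$

In particular $\|b_h\|_1\lesssim L$, where $L=\ln(1/h)$.

In each convolution, the part with $t'\notin[0,t]$ contributes $O(h)$ after this rescaling. In the remaining part, replacing $h\mathcal V/\varpi$ by $U$ costs $O(h^{1/2}L)$, by (3.3). So $a_h,b_h,w_h$ satisfy (5.2) up to errors that tend to zero uniformly. The relation $w_h=U\star(a_h+2b_h)+o(1)$ holds up to $\theta=\tilde k$.

Take weak-$*$ limits of the bounded functions $a_h$ and $w_h$ along any sequence with $h\to0$ and $s$ convergent. The kernels acting on them are bounded and converge pointwise. The limits therefore solve (5.2) in the class where the solution is unique. Hence, uniformly in $s$,

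$$
w_h(\tilde k)\to S(k).\tag{D2}
$$

## Appendix E: The radiation amplitude

Let $\tilde p,\tilde q$ be the sequences with transforms $(h/N_j)^{1/2}(\alpha,\beta)$. Put $W_1=V(2\tilde p+\tilde q)$ and $W_2=V(\tilde p+2\tilde q)$. Write

$$
\hat W_i(\theta)=\sum_nW_{i,n}e^{-in\theta},\qquad \mathcal X=h^{1/2-\xi}e^{-\pi k/2h}.
$$

Equation (D2) gives

$$
|\hat W_2(\tilde k)|=2\pi N_j^{-1/2}(|S(k)|+o(1))\,\mathcal X .\tag{E1}
$$

The bounds $|\mathcal V|\lesssim h^{-1}\varpi$ and $\|(\alpha,\beta)/\varpi\|_1\lesssim h^{-\xi}L$ give $|\hat W_i|\lesssim L\mathcal X$ for $k-h\le|\theta|\le\pi$.

The same bound holds on the complex discs $|\theta\mp\tilde k|\le h^2$. Indeed, by (3.2), $\hat W_i$ is analytic and bounded for $|\mathrm{Im}\,\theta|\le h$. Apply the two-constants theorem in the half-discs of radius $h/2$ centred at $\pm\tilde k$. The harmonic measure of the arc is $O(h)$ at the points concerned, and $(L\mathcal X)^{-O(h)}=O(1)$.

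Now restore the discarded wavenumbers. Define

$$
D_{i,n}=\frac1{2\pi}\int_{k-h<|\theta|\le\pi}\frac{\hat W_i(\theta)e^{in\theta}}{\varepsilon(\theta)-E_i-i0}\,d\theta .
$$

Passing the poles on semicircles of radius $h^2$, we find $|D_{i,n}|\lesssim L^2\mathcal Xe^{h^2|n|}$. Hence $\|\rho D_i\|\lesssim h^{1/2}L^2\mathcal X$.

The pair $(p^\sharp,q^\sharp)=(\tilde p+D_1,\tilde q+D_2)$ consists of the free outgoing resolvents applied to $W_1$ and $W_2$. It solves (4.2) with the localised errors $-V(2D_1+D_2)$ and $-V(D_1+2D_2)$.

Put $\tilde\zeta=\tilde\kappa^2-\kappa_j^2=o(1)$ and $c=\langle\psi_j,p^\sharp\rangle=1+o(1)$. Then $\rho(p^\sharp,q^\sharp)/c$ satisfies (4.4) at $\zeta=\tilde\zeta$, up to errors of norm $O(h^{1/2}L^2\mathcal X)$. The inverse of that system is uniformly bounded, so

$$
\|\rho\tilde p-c\,\mathbf x\|+\|\rho\tilde q-c\,\mathbf y\|\lesssim h^{1/2}L^2\mathcal X .
$$

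Since $\|\rho\|_{\ell^2}\lesssim h^{1/2}$, this implies

$$
|c\,\mathcal A(\tilde\zeta)-\hat W_2(\tilde k)|\lesssim hL^2\mathcal X .
$$

Projecting the first equation of (4.2) on $\psi_j$ gives $|\tilde\zeta-\Sigma(\tilde\zeta)|\lesssim h^{-1/2}L^2\mathcal X$. As $\Sigma'=o(1)$, the same bound holds for $|\tilde\zeta-\zeta_j|$.

Finally, $\mathcal A$ is analytic and $O(h^{3/2})$ on the disc $|\zeta|<d$. Cauchy's estimate gives

$$
|\mathcal A(\mathrm{Re}\,\zeta_j)-\mathcal A(\tilde\zeta)|\lesssim hL^2\mathcal X .
$$

Both errors are $o(\mathcal X)$, so (E1) implies (5.3).
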